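\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Brauer Algebras of Reflection Groups:\\ A Short Proof of Chen's Presentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Chen attached an algebra $B_G(\Upsilon)$ to each pseudo reflection group $G$. For finite Coxeter groups he found a canonical presentation, which in simply-laced type identifies $B_G(\Upsilon)$ with the Brauer algebra of Cohen, Gijsbers and Wales. We give a short proof of this theorem. The generator belonging to a reflection is read off from a mod $2$ cocycle, so that reduced words, induction on length and Artin monoids are not needed. We also give short proofs of Chen's theorems on cellularity and semisimplicity in rank $2$, and on the generalized Lawrence--Krammer connection.
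\end{abstract}

\section{Introduction}

Brauer's algebra \cite{Br} enlarges the group algebra of the symmetric group by one new generator for each transposition. It can also be presented with just two generators $s_i,e_i$ for each node of the Dynkin diagram of type $A$. Both descriptions have been generalized. Cohen, Gijsbers and Wales \cite{CGW} extended the second to simply-laced diagrams, and the resulting algebras were analyzed by Cohen, Frenk and Wales \cite{CFW}. Chen \cite{Ch} extended the first, defining an algebra $B_G(\Upsilon)$ with parameters $\Upsilon=(\mu,\tau)$ for any pseudo reflection group $G$. The main theorem of \cite{Ch}, Theorem 5.10 there, reconciles the two descriptions.

\medskip
\noindent{\bf Theorem 3.1 and Corollary 3.1.} {\it For every finite Coxeter group $G$ and every $\Upsilon$, the algebra $B_G(\Upsilon)$ is presented by generators $s_i,e_i$ and the relations {\rm(1)--(10)} of Section 3, each of which involves at most two nodes. If $G$ is simply-laced and $\mu\neq0$ and $\tau$ are constant, it is the simply-laced Brauer algebra with parameter $\tau/\mu$.}
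\medskip

The difficulty is to deduce from these local relations that $we_iw^{-1}$ depends only on the reflection $t=ws_iw^{-1}$. Chen lifts reduced words to the Artin monoid by Matsumoto's theorem, applies the theorem of Brieskorn--Saito and Deligne on common multiples, and argues by induction on length. One could instead use induction on length in the root system, as in Deodhar \cite{De}. One could also use the structure of reflection centralizers, found by Brink \cite{Bri} by induction on length and treated by Allcock \cite{Al} with covering spaces. Chen's later paper \cite[Theorem 8.4]{Ch2} has the corresponding theorem for an algebra with one more relation. Marin \cite{Ma2} drops that relation again, and refers to Chen for the simply-laced isomorphism.

Our proof of this step uses only the defining relations of $G$. They show that $s_i\mapsto e_i$ extends to a cocycle $N$, whose values are formal sums mod $2$ of elements of the algebra. Then $we_iw^{-1}$ is \emph{the only term of $N(t)$ that commutes with $t$}, so it depends only on $t$. The model for $N$ is the classical reflection cocycle \cite[IV, \S1.4]{Bo}, \cite{Dy}; we have not seen it used in this way. What remains is to compare two lists of relations in a single algebra. This also makes the separate isomorphism theorem for dihedral groups \cite[Theorem 5.6]{Ch} unnecessary. The one result we quote in the proof is the fundamental domain theorem for finite reflection groups.

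Section 2 contains the definitions and Section 3 the proof. Sections 4 and 5 are not needed for it. They reprove two other results announced in \cite{Ch}: the structure of $B_G(\Upsilon)$ in rank $2$, and the flatness criterion behind the generalized Lawrence--Krammer representation. We do not revisit the results of \cite{Ch} on $G(m,1,n)$ or on BMW monodromy.

\section{Preliminaries}

\subsection{The algebras}

All algebras are unital and over $\C$. Let $G$ be a finite Coxeter group in its geometric representation, with simple reflections $s_1,\dots,s_n$ and Coxeter matrix $(m_{ij})$. Let $R$ be its set of reflections and $H_t$ the hyperplane of $t\in R$. For $t\neq u$ in $R$ put
\[ R(t,u)=\{r\in R\mid rur=t\}, \]
and call $t,u$ \emph{transverse} if no third reflection hyperplane contains $H_t\cap H_u$. Let $\Upsilon=(\mu,\tau)$ be a pair of functions $R\to\C$ that are constant on conjugacy classes.

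\begin{defi}[{\cite[Definition 5.1]{Ch}}]
The algebra $B_G(\Upsilon)$ is generated by the group $G$ and elements $e_t$ ($t\in R$), subject to
\begin{equation}\tag{B1}
te_t=e_tt=e_t,\qquad e_t^2=\tau_te_t,\qquad we_tw^{-1}=e_{wtw^{-1}}\quad(w\in G),
\end{equation}
and, for $t\ne u$,
\begin{equation}\tag{B2}
e_te_u=\begin{cases} e_ue_t&\text{if $t,u$ are transverse,}\\
\sum_{r\in R(t,u)}\mu_r\,r\,e_u&\text{otherwise.}\end{cases}
\end{equation}
An empty sum is $0$.
\end{defi}

\begin{defi}[{\cite{CGW}, \cite[Table 1]{CFW}}]
Suppose that all $m_{ij}\le3$, and let $\delta\in\C$. The simply-laced Brauer algebra $\mathrm{Br}_G(\delta)$ is generated by $s_i,e_i$ ($1\le i\le n$), subject to the Coxeter relations and
\begin{align*}
s_ie_i&=e_is_i=e_i,& e_i^2&=\delta e_i,\\
s_je_i&=e_is_j,& e_ie_j&=e_je_i&&(m_{ij}=2),\\
s_je_is_j&=s_ie_js_i,& e_ie_j&=s_js_ie_j&&(m_{ij}=3).
\end{align*}
\end{defi}

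\subsection{Reflection hyperplanes}

Given an ordered pair $i\ne j$, we write $m=m_{ij}$, $k=\lfloor m/2\rfloor$ and $G_{ij}=\langle s_i,s_j\rangle$. The reflections in this dihedral group are
\[ r_l=(s_js_i)^ls_i\qquad(l\in\mathbb Z/m\mathbb Z). \]
Thus $r_0=s_i$, $r_1=s_j$, and for $l\geq1$ the element $r_l$ is the alternating word $s_js_i\cdots s_j$ with $2l-1$ letters. We have
\begin{equation}\tag{D}
r_ar_b=(s_is_j)^{b-a},\qquad r_lr_ar_l=r_{2l-a}.
\end{equation}
The next two facts are standard, and both are also used in \cite{Ch}.

\begin{lem}\label{move}
If a reflection or pseudo reflection $r$ maps a hyperplane $H$ to $H'\neq H$, then $H_r\supset H\cap H'$.
\end{lem}

\begin{proof}
Let $H=\ker f$, so that $H'=\ker(f\circ r^{-1})$. The linear form $f-f\circ r^{-1}$ is nonzero and vanishes on $H_r$, so its kernel is $H_r$. It also vanishes on $H\cap H'$.
\end{proof}

\begin{lem}\label{edge}
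Let $t\ne u$ in $R$. After a simultaneous conjugation of $t$ and $u$, the reflections whose hyperplanes contain $L=H_t\cap H_u$ are exactly those of some $G_{ij}$.
\end{lem}

\begin{proof}
Every vector is conjugate to one in the closed fundamental chamber, and the stabilizer of such a vector is generated by the simple reflections fixing it \cite[\S1.12]{Hu}. Apply this to a vector $v\in L$ that lies only on those reflection hyperplanes which contain $L$. After conjugation, its stabilizer is generated by the $s_i$ with $H_{s_i}\supset L$. There are at most two of these, as the simple roots are linearly independent, and at least two, as the stabilizer contains $t$ and $u$.
\end{proof}

\section{Canonical Presentations}

\begin{thm}\label{main}
For every finite Coxeter group $G$ and every $\Upsilon$, the algebra $B_G(\Upsilon)$ is presented by the generators $s_i$ and $e_i=e_{s_i}$ $(1\le i\le n)$ and the following relations, for all $i$ and all ordered pairs $i\ne j$:
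\begin{enumerate}
\item[\rm(1)] $s_i^2=1$;
\item[\rm(2)] $s_is_js_i\cdots=s_js_is_j\cdots$, with $m$ letters on each side;
\item[\rm(3)] $s_ie_i=e_is_i=e_i$;
\item[\rm(4)] $e_i^2=\tau_{s_i}e_i$;
\item[\rm(5)] $s_je_i=e_is_j$ and $e_ie_j=e_je_i$, if $m=2$;
\item[\rm(6)] $e_ir_le_i=\mu_{r_l}e_i$ for $0<l<m/2$, if $m$ is odd;
\item[\rm(7)] $(s_is_j)^ke_i=e_j(s_is_j)^k$, if $m$ is odd;
\item[\rm(8)] $e_jwe_i=0$ for $w\in G_{ij}$, if $m\ge4$ is even;
\item[\rm(9)] $e_ir_le_i=\bigl(\mu_{r_l}+\mu_{r_{l+k}}(s_is_j)^k\bigr)e_i$ for $0<l<m/2$, if $m\ge4$ is even;
\item[\rm(10)] $r_ke_i=e_ir_k$, if $m\ge4$ is even.
\end{enumerate}
\end{thm}

The numbering is that of \cite[Theorem 5.10]{Ch}; see Remark \ref{range} for the ranges of the indices. The proof rests on the following lemma, which holds for infinite Coxeter groups too.

\begin{lem}\label{key}
Let $G$ act on a set $X$. Let $x_1,\dots,x_n\in X$ satisfy $s_ix_i=x_i$ and, for all $i\neq j$,
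\begin{equation}\tag{$*$}
(s_is_j)^kx_i=\begin{cases}x_j&\text{if }m_{ij}=2k+1,\\ x_i&\text{if }m_{ij}=2k.\end{cases}
\end{equation}
Then $wx_i$ depends only on the reflection $ws_iw^{-1}$, and not on the choice of $w$ and $i$.
\end{lem}

\begin{proof}
Let $\F_2X$ be the vector space over $\F_2$ with basis $X$. In the group $\F_2X\rtimes G$, with product $(y,w)(y',w')=(y+wy',ww')$, put $\hat s_i=(x_i,s_i)$. We check that these elements satisfy the Coxeter relations.

Clearly $\hat s_i^{\,2}=1$. Put $g=s_is_j$ and $\sigma=1+g+\dots+g^{m-1}$, so that $\sigma g=\sigma$. Then
\[ \hat s_i\hat s_j=(x_i+gx_j,\,g),\qquad (\hat s_i\hat s_j)^m=(\sigma x_i+\sigma x_j,\,1). \]
If $m$ is odd, then $\sigma x_j=\sigma g^kx_i=\sigma x_i$. If $m$ is even, then $g^k=g^{-k}$ fixes $x_i$ and $x_j$, so $\sigma=(1+\dots+g^{k-1})(1+g^k)$ kills both. In either case $(\hat s_i\hat s_j)^m=1$. Hence $s_i\mapsto\hat s_i$ extends to a homomorphism $w\mapsto(N(w),w)$.

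Let $t=ws_iw^{-1}$. Applying the homomorphism to $tw=ws_i$ gives
\[ N(t)=wx_i+N(w)+tN(w). \]
A point of $X$ fixed by $t$ has the same coefficient in $N(w)$ as in $tN(w)$, so it does not occur in their sum. Moreover $t$ fixes $wx_i$. Therefore $wx_i$ is the unique fixed point of $t$ occurring in $N(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the relations} (B1). Let $A$ be the algebra generated by $G$ and the $e_t$ subject to (B1) alone. Let $A'$ be generated by the $s_i,e_i$ subject to (1)--(4), (7), (10) and the first relation in (5).

By (1) and (2), $G$ acts on $A'$ by conjugation, and by (3), $s_i$ fixes $e_i$. Since $(s_is_j)^k=s_ir_k$, the relations (7), (10) and the first in (5) say exactly that $(*)$ holds for $x_i=e_i$. By (D), $(*)$ also holds for the elements $s_i\in R$, hence for the $e_{s_i}\in A$. So $s_i\mapsto s_i$, $e_i\mapsto e_{s_i}$ defines a homomorphism $A'\to A$.

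By Lemma \ref{key}, the elements $E_{ws_iw^{-1}}=we_iw^{-1}$ of $A'$ are well defined. They satisfy the last relation of (B1) by construction, and the others by conjugating (3) and (4). So $s_i\mapsto s_i$, $e_t\mapsto E_t$ defines a homomorphism $A\to A'$. The two maps are inverse on generators, and we identify $A'$ with $A$.

\smallskip
\emph{Step 2: the relations} (B2). We show that imposing (B2) on $A$ is the same as imposing (6), (8), (9) and the second relation in (5).

In $A$, conjugate pairs $(t,u)$ give conjugate, hence equivalent, relations (B2). So we may take $t,u\in G_{ij}$ as in Lemma \ref{edge}. By (D), $u$ is conjugate in $G_{ij}$ to $s_i$ or $s_j$. Exchanging $i$ and $j$ if necessary, we are left with the pairs $(t,u)=(r_a,s_i)$, where $a\not\equiv0 \pmod m$. Such a pair is transverse exactly when $m=2$. Lemmas \ref{move} and \ref{edge} show that $R(r_a,s_i)\subset G_{ij}$, so by (D)
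\[ R(r_a,s_i)=\{r_l\mid 2l\equiv a \pmod m\}. \]

\emph{Case 1: $m=2$.} Then $t=s_j$, and (B2) is the second relation in (5).

\emph{Case 2: $m\ge3$ and $a\equiv2l$ for some $l$.} Conjugation by $s_i$ changes $a$ to $-a$, so we may let $l$ range over $0<l<m/2$. We have $e_t=r_le_ir_l$. The set $R(t,s_i)$ is $\{r_l\}$ for odd $m$ and $\{r_l,r_{l+k}\}$ for even $m$. Multiplied on the left by the unit $r_l$, the relation (B2) becomes (6) or (9) respectively, because $r_lr_{l+k}=(s_is_j)^k$.

\emph{Case 3: $m\ge4$ is even and $a$ is odd.} These $t$ are exactly the elements $w^{-1}s_jw$ with $w\in G_{ij}$, and $R(t,s_i)$ is empty. So (B2) reads $w^{-1}e_jwe_i=0$, which is (8).
\end{proof}

\begin{cor}
If $G$ is simply-laced and $\mu\neq0$ and $\tau$ are constant, then $B_G(\Upsilon)\cong\mathrm{Br}_G(\tau/\mu)$.
\end{cor}

\begin{proof}
Replacing $e_i$ by $e_i/\mu$, we may assume $\mu=1$. The two presentations then differ only for $m_{ij}=3$. There (7) says $e_j=s_is_je_is_js_i$, that is, $s_je_is_j=s_ie_js_i$. When this expression for $e_j$ is substituted, $e_ie_j=s_js_ie_j$ becomes $(e_is_je_i)s_js_i=e_is_js_i$, which is equivalent to (6).
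\end{proof}

\begin{rem}\label{range}
In \cite{Ch} the restriction $m\ge4$ in (8)--(10) is left implicit in the statement, and (9) is printed with $1\le l\le k$. The value $l=k$ has to be omitted. With $c=(s_is_j)^k$ it would give $\tau_{s_i}ce_i=(\mu_{r_k}+\mu_{s_i}c)e_i$. This fails in rank $2$ whenever $\mu_{r_k}\ne0$, because $e_i$ and $ce_i$ are linearly independent by Theorem \ref{dih}.
\end{rem}

\section{Low Rank Cases}

Let $G$ be dihedral of order $2m$, with $m\ge3$. We prove \cite[Theorems 5.2, 5.3, 5.5 and Proposition 5.2]{Ch} together, by writing down one model of $B_G(\Upsilon)$ for both parities of $m$ and all parameters. The modules below are Chen's, in the induced form given by Marin \cite[Theorem 1.1]{Ma2}. The twisted matrix product is that of Brown \cite{Bro}. Generic semisimplicity is now known in every rank by the work of Andreou \cite{An}.

Let $Z$ be the center of $G$, of order $1$ or $2$. The centralizer of $t\in R$ is $\langle t\rangle\times Z$, so $R$ consists of $|Z|$ conjugacy classes of size $m/|Z|$. For a class $O$ and a character $\chi$ of $Z$, choose $t_0\in O$ and let $M_{O,\chi}$ be the $G$-module induced from the character $1\times\chi$ of $\langle t_0\rangle\times Z$. It has a basis $(v_t)_{t\in O}$ with
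\[ wv_t=\pm v_{wtw^{-1}},\qquad tv_t=v_t,\qquad cv_t=\chi(c)v_t\quad(c\in Z). \]

The algebra $J=\prod_{O,\chi}\mathrm{End}(M_{O,\chi})$ has dimension $m^2$, and $G$ maps to orthogonal matrices in it. Let $\pi_t\in J$ be the coordinate projection onto $\C v_t$ in each block with $t\in O$, and zero in the other blocks. The $\pi_t$ are orthogonal idempotents, with $w\pi_tw^{-1}=\pi_{wtw^{-1}}$ and $t\pi_t=\pi_tt=\pi_t$. The elements $w\pi_t$ span $J$, since every matrix unit has the form $\pm|Z|^{-1}\sum_{c\in Z}\chi(c)\,cw\pi_t$. Put
\[ Q=\sum_{u\in R}\tau_u\pi_u+\sum_{t\neq u}\ \sum_{r\in R(t,u)}\mu_r\,r\pi_u\ \in J. \]
This element commutes with $G$. It is symmetric, because $R(t,u)=R(u,t)$ and $(r\pi_u)^{\mathsf T}=r\pi_t$ for $r\in R(t,u)$.

\begin{thm}\label{dih}
For every $\Upsilon$, the algebra $B_G(\Upsilon)$ is cellular in the sense of \cite{GL}. It has dimension $2m+m^2$, with basis $G\cup\{we_t\mid t\in R,\ w\in G/\langle t\rangle\}$. It is semisimple if and only if $Q$ is invertible, which is the case for generic $\Upsilon$.
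\end{thm}

\begin{proof}
Give $D=\C G\oplus J$ the product
\[ (a,x)(b,y)=(ab,\ ay+xb+xQy), \]
which is associative because $Q$ commutes with $G$. We have $\pi_tQ\pi_t=\tau_t\pi_t$, and $\pi_tQ\pi_u=\sum_{r\in R(t,u)}\mu_rr\pi_u$ for $t\ne u$. As $m\geq3$, no two reflections are transverse. Hence $w\mapsto(w,0)$, $e_t\mapsto(0,\pi_t)$ defines a surjection $B_G(\Upsilon)\to D$. By (B1) and (B2), the $2m+m^2$ listed elements span $B_G(\Upsilon)$. Since $\dim D=2m+m^2$, they form a basis and $B_G(\Upsilon)\cong D$.

The map $(a,x)\mapsto(a,a+xQ)$ is a homomorphism from $D$ to the semisimple algebra $\C G\times J$. If $Q$ is invertible, it is bijective. Otherwise its kernel $\{(0,x)\mid xQ=0\}$ is a nonzero ideal of square zero. On $M_{O,\chi}$, the matrix $Q$ is the scalar $\tau_{t_0}$ plus a matrix depending only on $\mu$. So for each $\mu$ only finitely many values of $\tau_{t_0}$ are excluded.

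The irreducible representations of $G$ can be realized by real orthogonal matrices. This identifies $\C G$ with a product of matrix algebras in which $w^{\mathsf T}=w^{-1}$. Since $Q^{\mathsf T}=Q$, transposition in both components is an anti-involution of $D$. Take the matrix units of $\C G$ and $J$ as a basis and the blocks as cells, with each block of $J$ below each block of $\C G$. Left multiplication by $(a,x)$ is ordinary left multiplication by $a+xQ$ on the ideal $J$, and by $a$ on $D/J$. So, modulo lower cells, it changes only the row index of a matrix unit, with coefficients independent of the column index. These are the axioms of a cellular basis.
\end{proof}

\begin{rem}
For odd $m$, the matrix $Q$ has $\tau$ on the diagonal and $\mu$ elsewhere. Thus $B_G(\Upsilon)$ is semisimple exactly when $\tau\notin\{\mu,(1-m)\mu\}$. The second value is missing from \cite[Theorem 5.2]{Ch}. For even $m$, the four blocks of $Q$ give the four determinant conditions of \cite[Theorem 5.5]{Ch}.
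\end{rem}

\begin{rem}
For $m=2$, the algebra $B_G(\Upsilon)$ is the tensor product of the two commutative algebras $\C\times\C[e]/(e^2-\tau_{s_i}e)$, $i=1,2$. It is semisimple exactly when $\tau_{s_1}\tau_{s_2}\ne0$. Its composition factors are one-dimensional, so a basis adapted to a composition series is cellular for the identity involution.
\end{rem}

\section{Generalized Lawrence--Krammer Representations}

Now let $G$ be any finite pseudo reflection group, $R$ its set of pseudo reflections, $\{H_i\}_{i\in P}$ their hyperplanes, and $\mu:R\to\C$ a class function. The group permutes $P$, and so acts on the space $V_G$ with basis $(v_i)_{i\in P}$. For each $i$ let $p_i\in\mathrm{End}(V_G)$ have image $\C v_i$, and write $p_iv_j=\alpha_{ij}v_i$. With $\kappa\ne0$ and $H_i=\ker f_i$, put
\[ \Omega_{LK}=\kappa\sum_{i\in P}Y_i\,\frac{df_i}{f_i},\qquad Y_i=\sum_{s\in R,\ H_s=H_i}\mu_ss-p_i. \]

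This connection is $G$-equivariant when $wY_iw^{-1}=Y_{w(i)}$ for all $w$ and $i$. For an intersection $L$ of two distinct hyperplanes, let $P_L=\{i\mid H_i\supset L\}$. By Kohno's criterion \cite{Ko}, the connection is flat if and only if $[\sum_{i\in P_L}Y_i,\,Y_j]=0$ for all such $L$ and all $j\in P_L$.

The next result is \cite[Theorem 4.2]{Ch}, which extends a construction of Marin \cite{Ma1}. The reduction to the commutators $[T,p_j]$ below is as in \cite{Ch} and \cite[\S2.3]{Ma2}. There the commutators are then expanded, whereas we use only that their sum is zero.

\begin{thm}
For $i\neq j$ put $a_{ij}=\sum_{s\in R,\ s(j)=i}\mu_s$. Then $\Omega_{LK}$ is flat and $G$-equivariant if and only if $\alpha_{ii}$ is constant on $G$-orbits and $\alpha_{ij}=a_{ij}$ for all $i\ne j$.
\end{thm}

\begin{proof}
Equivariance means that $\alpha_{w(i)w(j)}=\alpha_{ij}$ for all $w,i,j$. This implies the first condition and follows from the two together. So we assume equivariance and show that flatness is equivalent to the second condition.

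Fix $L$, and put $z=\sum_{H_s\supset L}\mu_ss$, $p=\sum_{i\in P_L}p_i$ and $T=z-p$. Every $s\in R$ with $H_s\supset L$ permutes $P_L$, so it commutes with $z$ and $p$. Hence Kohno's condition at $L$ says that $[T,p_j]=0$ for all $j\in P_L$. Also
\[ \sum_{j\in P_L}[T,p_j]=[z-p,\,p]=0. \]
If $[T,p_j]=0$, then $T$ preserves the image $\C v_j$ of $p_j$. Conversely, suppose that $T$ preserves $\C v_j$ for every $j\in P_L$. Then the operators $[T,p_j]$ take values in these independent lines and have sum zero, so they all vanish.

Finally, Lemma \ref{move} gives, for $j\in P_L$,
\[ Tv_j\equiv\sum_{i\in P_L\setminus\{j\}}(a_{ij}-\alpha_{ij})v_i\pmod{\C v_j}. \]
So Kohno's condition holds at $L$ exactly when $\alpha_{ij}=a_{ij}$ for all $i\ne j$ in $P_L$. Every pair $i\neq j$ lies in some $P_L$.
\end{proof}

\begin{rem}
The ``if'' direction does not use $p_i\neq0$. The other direction needs it, since taking all $p_i=0$ also gives a flat equivariant connection.
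\end{rem}

\end{document}
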